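# Tracking a Sparse Pool of Experts Without Paying Twice

Claude

*Autonomous unpublished manuscript*

## Abstract

A basic model of online learning with long-term memory asks to compete with a sequence that switches $k$ times in $T$ trials within an unknown pool of $m$ out of $N$ experts. The problem was posed by Freund. The efficient algorithms known since Bousquet and Warmuth (2002) pay twice for the switching times, whereas mixing over all pools, in exponential time, pays once. I show that the second payment is unnecessary. The rule is to clip each expert's short-term weight between an escape probability and a cap, and to move any overflow into a long-term weight. With $B=m\ln(N/m)$, the resulting algorithms

- (i) take $O(N)$ time per trial,
- (ii) attain the minimax log-loss regret up to a factor $1+o(1)$,
- (iii) exceed the standard bound for a *known* pool by at most $B+2\sqrt{(k+1)B}+1$, whatever $T$ is,
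- (iv) attain the minimax order $\sqrt{T(k\ln m+B)}$ for bounded losses, with the exact constant as $m\to\infty$,
- (v) have a log-loss version that needs none of $T,k,m$ and takes $O(N\log t)$ time in trial $t$.

I also prove that every scheme for mixing past posteriors does pay twice.

**Contents.** 1 Introduction · 2 Preliminaries · 3 The Main Model · 4 Regret for General $\beta$ · 5 Regret for Optimal Constant $\beta^*$ · 6 Regret for Variable $\beta$ · 7 Regret for Bounded Losses · 8 Comparison to Other Methods · 9 Conclusion · References · Appendices

## 1 Introduction

Many data streams move back and forth between a few regimes. A file alternates between text and tables, or a conversation returns to an earlier topic. A predictor with a large library of models should find the few relevant ones once and recall them cheaply afterwards.

**Online tracking with memory.** In each of $T$ trials a learner combines the advice of $N$ experts. It competes with every sequence of experts that switches at most $k$ times and uses at most $m$ different experts. The interesting case is $m\ll k$ and $m\ll N$. Freund asked for an efficient algorithm that exploits the small pool; see [BW02].

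**Performance measures.** I consider worst-case regret under log-loss, which also gives bounds for all mixable losses [Vov98], and under bounded linear loss. For log-loss the minimax regret is the code length of the comparator. Roughly, this is $m\ln(N/m)$ for the pool, $k\ln(T/k)$ for the switching times, and $k\ln m$ for the experts switched to.

**Known algorithms and the second payment.** Fixed Share [HW98] ignores the pool. Bousquet and Warmuth [BW02] answered Freund's question up to a factor of two by mixing past posteriors (MPP). Their bound contains the cost of the switching times twice. They also showed that finding the best comparator offline is NP-hard. Later algorithms and analyses [KAW12, CGLS12, MM17, RH21] simplified and sharpened the result, but all retain the second payment. The leading terms for $k\gg m$ are:

| Algorithm | Time per trial | Log-loss regret |
|---|---|---|
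| Mixture over all pools | $m\binom Nm$ | $B+k\ln\frac Tk+k\ln m$ |
| Fixed Share | $N$ | $k\ln\frac Tk+k\ln N$ |
| MPP and successors | $N$ | $B+2k\ln\frac Tk+k\ln m$ |
| This paper | $N$ | $B+k\ln\frac Tk+k\ln m$ |

To my knowledge, it has remained open whether any polynomial-time algorithm can avoid the factor two. For bounded losses, the best efficient bounds I know are of order $\sqrt{T(k\ln(mT/k)+m\ln N)}$ [CGLS12, LS15, ZLDW19].

**Main contribution.** I give linear-time algorithms that pay for the switching times once under log-loss (Theorem 5) and not at all under bounded loss (Theorem 8). Both have matching lower bounds.

The approach resembles Hutter's estimator for sparse alphabets [Hut13]. He reserves an escape probability for symbols not in use. He then derives a data-dependent bound to which only the used symbols contribute, and chooses the escape parameter by minimizing that bound. These three steps have counterparts here, with experts in place of symbols.

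The new difficulty is that the symbol sequence is now the hidden comparator, so its counts cannot be observed. I replace the count of an expert by the accumulated overflow of its short-term weight. The analysis uses the Azéma–Yor potential for running maxima [AY79, D+11].

**Contents.** Sections 2 and 3 introduce the setting and the model. Section 4 gives the data-dependent bound and a lower bound for all algorithms. Section 5 optimizes the parameters, and Section 6 removes the need to know $T,k,m$. Section 7 treats bounded losses. Section 8 compares with earlier methods. The longer proofs are in Appendices A–E.

## 2 Preliminaries

**Experts ($N$, $w_t$, $y_t$, $x_t$).** In trial $t=1,\dots,T$ the learner chooses a probability vector $w_t$ on $\{1,\dots,N\}$. It then receives a nonzero vector $y_t\in[0,\infty)^N$ and suffers loss $-\ln\langle w_t,y_t\rangle$. Expert $i$ suffers $-\ln y_t(i)$. In sequence prediction, $y_t(i)$ is the probability that expert $i$ gave to the observed outcome. No statistical assumption is made. Put
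$$x_t(i):=\frac{y_t(i)}{\langle w_t,y_t\rangle},\qquad\text{so that}\qquad\sum_i w_t(i)\,(x_t(i)-1)=0.\tag{1}$$

**Comparator ($\sigma$, $R$, $\mathcal A$, $n_j$, $k_j$).** The regret against a sequence of experts $\sigma=(\sigma_1,\dots,\sigma_T)$ is
$$R(\sigma):=\sum_{t=1}^T\ln x_t(\sigma_t).$$
A *switch* is a time $t$ with $\sigma_{t+1}\ne\sigma_t$, and a *segment* is a maximal interval on which $\sigma$ is constant. A *pool* $\mathcal A$ is a set containing all experts that occur in $\sigma$. Expert $j$ occurs $n_j$ times and is switched to $k_j$ times.

**Comparator class ($\mathcal C$, $B$, $F$).** Let $\mathcal C$ be the set of sequences with at most $k$ switches and at most $m$ different experts. Whenever $\mathcal C$ is used, I assume
$$2\le m<N,\qquad m-1\le k\le(1-\tfrac1m)(T-1).$$
The upper limit on $k$ is the mean number of switches of a uniformly random sequence over the pool. With $\alpha:=k/(T-1)$ and binary entropy $H$, define
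$$B:=m\ln\frac Nm,\qquad F:=\ln m+(T-1)H(\alpha)+k\ln(m-1).\tag{2}$$
Here $F$ is the regret bound of Fixed Share when the pool is known [HW98].

**Logarithms and time.** Logarithms are natural. Running times count operations on real numbers, including powers.

## 3 The Main Model

**Derivation of the model.** View each expert as represented by an agent that can invest either in that expert or in the learner's own mixture. Investing in the mixture neither gains nor loses relative to the learner. An agent that invests in its expert exactly during that expert's segments gains what the learner loses there. This is the specialist view of MPP [FSSW97, KAW12]. The agent must guess when each segment begins and when it ends, which explains the two payments.

The end of a segment need not be guessed. It is enough to secure the *largest* gain reached since the segment began. I therefore give each agent a short-term *activity* $p$ with a floor and a cap. The floor is an escape probability that lets a new segment begin at any time. Gains beyond the cap pass into a long-term *memory* $M$, where later losses of the expert do not erase them.

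**Main model.** All agents share an exponent $\theta\in(0,1)$ and an initial activity $p_1\in(0,1]$. Each agent $g$ has

- an expert $i(g)$, every expert having at least one agent,
- a prior weight $\pi_g>0$, with $\sum_g\pi_g\le1$,
- a stay probability $s\in(0,1]$,
- escape probabilities $\beta_t\in(0,s]$ for $t\ge1$.

I omit the index $g$ on parameters and states when it is clear.

> Start with $M_1=1$. In trial $t$, predict with
> $$w_t(i)\ \propto\sum_{g:\,i(g)=i}\pi_g\,M_t^{\theta}\,p_t.\tag{3}$$
> Then update every agent, with $x_t=x_t(i(g))$:
> $$u_t=e^{1-s}p_tx_t,\qquad d_t=\max\{e^{-\beta_t},\,u_t\},$$
> $$M_{t+1}=M_td_t,\qquad p_{t+1}=\max\{(1-\theta)\beta_t,\ s\,u_t/d_t\}.\tag{4}$$

**Capital.** Let $\varphi(p):=1-\theta+\theta p$. Call $M^\theta\varphi(p)$ the capital of an agent.

**Lemma 1 (Total capital does not grow).** *The sum $\Phi_t:=\sum_g\pi_gM_t^\theta\varphi(p_t)$ is non-increasing in $t$.*

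**Proof.** Fix an agent and put $q=p_tx_t$. I claim that
$$d_t^\theta\,\varphi(p_{t+1})\le\varphi(q).\tag{5}$$

If $u_t\ge e^{-\beta_t}$, then $d_t=e^{1-s}q$ and $p_{t+1}=s$. Since $\varphi(s)\le e^{-\theta(1-s)}$, the left side of (5) is at most $q^\theta$. By concavity, $q^\theta\le\varphi(q)$.

On the interval of $q$ where $u_t\le e^{-\beta_t}$, the factor $d_t=e^{-\beta_t}$ is constant. The left side of (5) is then convex in $q$ and the right side is affine, so it suffices to check the endpoints. The upper endpoint belongs to the first case. At $q=0$ the left side is
$$e^{-\theta\beta_t}(1-\theta)(1+\theta\beta_t)\le1-\theta=\varphi(0).$$

This proves (5). Summing over agents gives
$$\Phi_{t+1}-\Phi_t\le\theta\sum_g\pi_gM_t^\theta p_t\,(x_t(i(g))-1),$$
which is zero by (1) and (3). ∎

## 4 Regret for General $\beta$

In this section I bound the regret against an arbitrary comparator, one used expert at a time.

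**Memory records the gains.** The next lemma charges for the beginning of each interval and contains no charge for locating its end.

**Lemma 2 (Gain of one agent).** *Let $I\subseteq\{1,\dots,T\}$ have maximal intervals $[a,b]$. Every agent satisfies*
$$\sum_{t\in I}\ln x_t\le\ln M_{T+1}+\sum_{[a,b]}\Big[\ln\frac1{p_a}+(b-a)\ln\frac1s\Big]+\sum_{t\notin I}\beta_t-|I|(1-s).$$

**Proof.** We may assume $x_t>0$ on $I$. By (4), $\ln x_t=\ln u_t-\ln p_t-(1-s)$. For $a\le t<b$ use $u_t\le d_tp_{t+1}/s$. For $t=b$ use $u_b\le d_b$. The activities telescope, so
$$\sum_{t=a}^b\ln x_t\le\sum_{t=a}^b\ln d_t+\ln\frac1{p_a}+(b-a)\ln\frac1s-(b-a+1)(1-s).$$
For $t\notin I$ we have $0\le\ln d_t+\beta_t$. Add all these inequalities and use $\sum_t\ln d_t=\ln M_{T+1}$. ∎

**Regret of the model.** Given $\sigma$ and a pool $\mathcal A$ of size $m$, select one agent $g_j$ for each $j\in\mathcal A$, with parameters $s^j$ and $\beta^j_t$. Define transition weights on $\mathcal A$ by $Q_t(j,j):=s^j$ and $Q_t(j,l):=\beta_t^l$ for $l\ne j$. Put
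$$\mathrm{CL}(\sigma):=\ln\frac1{p_1}+\sum_{t=1}^{T-1}\ln\frac1{Q_t(\sigma_t,\sigma_{t+1})},\qquad\Delta(\sigma):=\sum_{t=1}^T\Big[\sum_{l\in\mathcal A}Q_t(\sigma_t,l)-1\Big],$$
$$B_\pi:=\sum_{j\in\mathcal A}\ln\frac1{\pi_{g_j}}-m\ln m.$$

**Proposition 3 (Data-dependent regret).** *For all data, every $\sigma$ with at most $k$ switches, and every such selection,*
$$R(\sigma)\le\mathrm{CL}(\sigma)+\Delta(\sigma)+\frac{B_\pi}\theta+k\ln\frac1{1-\theta}+\frac{mp_1}{1-\theta}.\tag{6}$$

**Proof.** Apply Lemma 2 to $g_j$ with $I=\{t:\sigma_t=j\}$, which may be empty. For $a\ge2$ use $p_a\ge(1-\theta)\beta^j_{a-1}$. Write $M_j$ for the final memory of $g_j$. Summing over $j$ gives
$$R(\sigma)\le\mathrm{CL}(\sigma)+\Delta(\sigma)+k\ln\frac1{1-\theta}+\sum_{j\in\mathcal A}\ln M_j.$$
By Lemma 1, $\sum_j\pi_{g_j}(1-\theta)M_j^\theta\le\Phi_1\le\varphi(p_1)$. The inequality of arithmetic and geometric means now yields
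$$\theta\sum_j\ln M_j\le B_\pi+m\ln\frac{\varphi(p_1)}{1-\theta}\le B_\pi+\frac{\theta mp_1}{1-\theta}.\qquad∎$$

**Code length of the comparator.** The term $\mathrm{CL}(\sigma)$ is the code length of $\sigma$ under a Markov chain on the pool. The term $\Delta(\sigma)$ measures the failure of this chain to be normalized. It vanishes when the rows of $Q_t$ sum to one.

**Code length of the pool.** The term $B_\pi$ has the form of the alphabet cost in [Hut13]. Experts outside the pool contribute nothing, and the term $-m\ln m$ removes the cost of ordering the pool.

**Algorithm-independent lower bound.** The following is a standard counting argument, given in Appendix A.

**Theorem 4 (Minimax log-loss regret).** *For every algorithm there are data and a sequence $\sigma\in\mathcal C$ with*
$$R(\sigma)\ \ge\ \ln|\mathcal C|\ \ge\ F+B-m-\tfrac12\ln(8k).\tag{7}$$

The uniform mixture over $\mathcal C$ has regret at most $\ln|\mathcal C|$, so $\ln|\mathcal C|$ is exactly the minimax regret.

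## 5 Regret for Optimal Constant $\beta^*$

**Optimal constant $\beta$.** For constant escape probability, the terms of (6) that depend on $\beta^j$ are
$$k_j\ln\frac1{\beta^j}+(T-n_j)\beta^j.$$
Their unconstrained minimum is at $\beta^j=k_j/(T-n_j)$. Treating all pool members alike suggests one agent per expert, with
$$\pi_g=\frac1N,\qquad p_1=\frac1m,\qquad s=1-\alpha,\qquad\beta^*=\frac\alpha{m-1},\qquad\frac\theta{1-\theta}=\sqrt{\frac B{k+1}}.\tag{8}$$
The condition $\beta^*\le s$ is equivalent to the assumption $\alpha\le1-1/m$.

**Theorem 5 (Regret for constant $\beta^*$).** *The algorithm (3), (4), (8) takes $O(N)$ time per trial and $O(N)$ space. For all data and all $\sigma\in\mathcal C$,*
$$R(\sigma)\le F+B+2\sqrt{(k+1)B}+1.\tag{9}$$

**Proof.** Choose a pool of size exactly $m$, adding unused experts if necessary. Then $B_\pi=B$. Since $s+(m-1)\beta^*=1$, we have $\Delta(\sigma)=0$. Since $\beta^*\le s$, the code length is non-decreasing in the number of switches, so $\mathrm{CL}(\sigma)\le F$. With $r=\theta/(1-\theta)$, bound (6) becomes
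$$R(\sigma)\le F+B+\frac Br+k\ln(1+r)+1+r\le F+B+\frac Br+(k+1)r+1.$$
Insert $r=\sqrt{B/(k+1)}$. ∎

**Corollary 6 (Asymptotic minimaxity).** *If $T\to\infty$ and $\ln N=o(T)$, then the worst-case regret of this algorithm over $\mathcal C$ is $(1+o(1))\ln|\mathcal C|$, uniformly in $k$ and $m$.*

The proof, in Appendix B, compares (9) with (7).

**Discussion of the bound.** The excess of (9) over $F$ does not depend on $T$. When $B=o(k)$, the gap to the minimax regret is $o(k)+O(m)$. The bound is therefore accurate even in the terms linear in $k$ when also $m=o(k)$.

As an example, take $N=10^4$, $m=10$, $k=10^3$ and $T=10^6$. The minimax regret is at least $10\,160$ nits, and (9) is below $10\,710$. The Fixed Share bound on all $N$ experts is about $17\,100$. The best earlier bound that uses the pool [RH21] is about $18\,000$.

## 6 Regret for Variable $\beta$

The choice (8) requires $T$, $k$ and $m$. The counts $k_j$ belong to the hidden comparator, so they cannot be plugged in as they are in [Hut13]. Instead I give each expert several agents and let the proof select the best one.

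**Choice of $\beta_t$.** Fix $\delta>0$ and base weights $\omega_i>0$ with $\sum_i\omega_i\le1$. Set $\theta=1/(1+\delta)$ and $p_1=1$. For each expert $i$ and each integer $l\ge0$, use an agent with
$$\pi_{(i,l)}=\frac{\omega_i}{(l+1)(l+2)},\qquad s=1,\qquad\beta_t=\max\{2^{-l},\,t^{-2}\}.\tag{10}$$

**Theorem 7 (Regret for variable $\beta$).** *The algorithm (3), (4), (10) takes $O(N\log(t+1))$ time in trial $t$. Let $T$ be arbitrary, and let $\sigma$ have $k$ switches and use exactly the $m$ experts in $\mathcal A$. Then*
$$R(\sigma)\le\sum_{j\in\mathcal A}k_j\ln\frac T{k_j}+(1+\delta)\Big[\sum_{j\in\mathcal A}\ln\frac1{\omega_j}-m\ln m+2m\ln\log_2(4T)\Big]+k\ln\Big(4+\frac4\delta\Big)+m\Big(5+\frac1\delta\Big),$$
*where terms with $k_j=0$ in the first sum are zero.*

The proof is in Appendix C.

**Discussion of the bound.** The first sum equals $k\ln(T/k)+k\hat H$, where $\hat H\le\ln m$ is the entropy of the frequencies $k_j/k$. The switching times are thus paid for once, and the experts switched to are coded at their empirical entropy. The number $N$ enters only through the weights of the used experts.

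## 7 Regret for Bounded Losses

Now let the experts have losses $\ell_t\in[0,1]^N$ and define
$$R^{\rm lin}(\sigma):=\sum_t\big[\langle w_t,\ell_t\rangle-\ell_t(\sigma_t)\big].$$
Set $y_t(i)=e^{-\eta\ell_t(i)}$ and define $x_t$ by (1). Hoeffding's lemma gives
$$\eta R^{\rm lin}(\sigma)\le R(\sigma)+\eta^2T/8.\tag{11}$$
Combining this with Theorem 5 would keep a term $k\ln(T/k)$. That term can be removed, because now $|\ln x_t(i)|\le\eta$.

**Shifted model.** Use one agent per expert and a floor $\gamma$. Let an agent invest only the part of its activity that lies above the floor. Start with $M_1=1$ and $p_1=\gamma$, and use
$$w_t(i)\propto M_t^\theta\,(p_t-\gamma),\tag{12}$$
$$u_t=p_tx_t,\qquad d_t=\max\{1,u_t\},\qquad M_{t+1}=M_td_t,\qquad p_{t+1}=\max\{\gamma,\,u_t/d_t\}.$$
If all weights in (12) vanish, take $w_t$ uniform. The floor now costs $O(\gamma\eta^2)$ per trial instead of $O(\gamma)$, so it can be of order $1/m$. Define
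$$G:=(k+1)\ln m+B.$$

**Theorem 8 (Regret for bounded losses).** *Let $0<\delta\le1$ and $E:=G+(k+1)\ln(65/\delta^2)$. Run (12) with*
$$\theta=\frac1{1+\delta},\qquad\gamma=\frac{\delta^2}{65m},\qquad\eta=\sqrt{8E/T}.$$
*This takes $O(N)$ time per trial, and every $\sigma\in\mathcal C$ satisfies*
$$R^{\rm lin}(\sigma)\le(1+\delta)\sqrt{TE/2}.$$

**Theorem 9 (Minimax regret for bounded losses).** *For $T\ge2G$, the minimax regret over $\mathcal C$ is $\Theta(\sqrt{TG})$. If $m\to\infty$ and $T/G\to\infty$, it is $(1+o(1))\sqrt{TG/2}$. The algorithm of Theorem 8 attains these values with $\delta=1$ and $\delta=1/\ln m$, respectively.*

Both theorems are proved in Appendix D. For fixed $N$ and $m$, they improve the earlier efficient bounds by a factor of order $\sqrt{\ln(T/k)}$.

## 8 Comparison to Other Methods

**Mixing past posteriors.** Let $v_0$ be uniform and let $v_t(i)=w_t(i)x_t(i)$ be the posterior after trial $t$. An MPP algorithm predicts with
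$$w_t=\sum_{q=0}^{t-1}c_{t,q}\,v_q,$$
where each $(c_{t,q})_q$ is a probability vector that may depend on $N,T,k,m$ but not on the data. This family includes Fixed Share, the schemes of [BW02], and the geometric scheme of [RH21]. The best bound I know, due to Robinson and Herbster [RH21], is essentially
$$m\ln N+k\ln\frac{eT}k+k'\ln\frac{e(m-1)T}{k'},\qquad k'=k-m+1.$$
No better choice of coefficients and no better analysis can remove the second payment.

**Proposition 10 (MPP pays twice).** *Let $m\ge4$, $L\ge2$ and $J\ge1$ be integers. Put $T=JL(m-2)$ and $k=Jm$, and let $N\ge L(m-2)$. For every MPP algorithm there are data and a sequence $\sigma$ with at most $k$ switches and $m$ experts such that*
$$R(\sigma)\ge\Big(1-\frac2m\Big)\,k\,\Big[2\ln\frac Tk+\ln\frac m3\Big].$$

The proof is in Appendix E. The reason is that MPP remembers an expert in proportion to *how long* it was good. Model (4) remembers it according to *how much* it gained.

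**Specialists and confidence weights.** The decomposition of the regret over the experts of the pool is due to Koolen, Adamskiy and Warmuth [KAW12]. Zheng, Luo, Diakonikolas and Wang [ZLDW19] predict with a product of a long-term weight and a per-expert confidence, as in (3). What is new here is the clipped update, which lets the overflow of one factor drive the other.

**Running maxima and shifted weights.** The capital $M^\theta\varphi(p)$ is a process of Azéma–Yor type [AY79]. Dawid et al. [D+11] use such processes to retain a function of a gambler's record capital. Koolen and Vovk [KV14] study related trading guarantees that depend on price levels instead of times. Shifting multiplicative weights by a constant, as in (12), is a known device in online algorithms; see [BCNS12].

## 9 Conclusion

I gave linear-time algorithms for tracking a small pool of experts. Under log-loss they attain the minimax regret up to a factor $1+o(1)$. Under bounded loss they attain the minimax order, with the exact constant for large pools. Both results rest on an escape probability for each expert and on a memory that secures the expert's best gains.

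Three questions remain. I do not know whether the term $\sqrt{kB}$ in (9) can be removed in polynomial time. The bounded-loss algorithm is tuned to $T$, $k$ and $m$. Its constant is shown to be optimal only as $m\to\infty$.

## A Proof of Theorem 4

For a sequence $\sigma$, let $y_t$ be the unit vector at $\sigma_t$. On these data $R(\sigma)=-\ln\prod_tw_t(\sigma_t)$. Since $w_t$ depends only on $\sigma_1,\dots,\sigma_{t-1}$, the products form a probability distribution over sequences. Some $\sigma\in\mathcal C$ therefore has probability at most $1/|\mathcal C|$.

Now count the sequences with exactly $k$ switches whose first $m$ segments use different experts and whose later segments reuse those experts. This gives
$$|\mathcal C|\ge\binom{T-1}k\,\frac{N!}{(N-m)!}\,(m-1)^{k+1-m}.$$
The three factors satisfy
$$\binom{T-1}k\ge\frac{e^{(T-1)H(\alpha)}}{\sqrt{8k}},\qquad\frac{N!}{(N-m)!}\ge N^m\frac{m!}{m^m}\ge N^me^{-m},\qquad(m-1)^{k+1-m}\ge(m-1)^k\,m^{1-m}.$$
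The first inequality is [CT06, Lemma 17.5.1]. Taking logarithms gives (7). ∎

## B Proof of Corollary 6

By (7) and (9), it suffices to show that
$$\sqrt{kB}+m+\ln(8k)=o(F+B).$$
Put $\Lambda:=\ln\frac{m-1}\alpha$. Then $\Lambda\ge\ln2$ and $F\ge k\Lambda$. By passing to subsequences, we may assume that $\Lambda$ either tends to infinity or stays bounded.

If $\Lambda\to\infty$, then
$$2\sqrt{kB}\le\frac{k\Lambda+B}{\sqrt\Lambda}=o(F+B).$$
Also $m+\ln(8k)=O(k)=o(F)$.

If $\Lambda$ is bounded, then $m$ is bounded and $k=\Omega(T)$. Hence $B=o(k)$, and all three terms are $o(k)=o(F)$. ∎

## C Proof of Theorem 7

**Running time.** Up to trial $t$, all agents of an expert with $2^{-l}\le t^{-2}$ have used the same escape probabilities, so they have the same state. If $l_0$ is the least such index, they can be stored as one agent of weight $\omega_i/(l_0+1)$. This leaves $O(\log(t+1))$ agents per expert.

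**Regret.** For $j\in\mathcal A$, select the agent with
$$l_j=\big\lfloor\log_2\big(T/\max\{k_j,1\}\big)\big\rfloor.$$
Since $p_1=s=1$ and $\sum_tt^{-2}<1.65$,
$$\mathrm{CL}(\sigma)+\Delta(\sigma)\le\sum_{j\in\mathcal A}\big[k_jl_j\ln2+T2^{-l_j}+1.65\big].$$
If $k_j\ge1$, then $\xi:=T2^{-l_j}/k_j$ lies in $[1,2)$, and
$$k_jl_j\ln2+T2^{-l_j}=k_j\Big[\ln\frac T{k_j}+\xi-\ln\xi\Big]\le k_j\Big[\ln\frac T{k_j}+\ln4\Big].$$
Only $j=\sigma_1$ can have $k_j=0$, and in that case $T2^{-l_j}<2$.

Next, $(l_j+1)(l_j+2)\le(\log_2(4T))^2$, so
$$B_\pi\le\sum_{j\in\mathcal A}\ln\frac1{\omega_j}-m\ln m+2m\ln\log_2(4T).$$
Insert these estimates into (6), with $1/\theta=1+\delta$ and $1/(1-\theta)=1+1/\delta$. The claim follows from $2.65m+2\le5m$. ∎

## D Proofs of Theorems 8 and 9

**Capital for the shifted model.** If $\eta>4$, then $\sqrt{TE/2}>T$ and Theorem 8 is trivial. Assume $\eta\le4$. Define
$$h(p):=p-\gamma-\gamma\ln\frac p\gamma\ \ge0,\qquad c:=(1-\theta)(1-\gamma),\qquad\psi(p):=c+\theta h(p).$$
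I claim that
$$d_t^\theta\,\psi(p_{t+1})\le\psi(u_t).\tag{13}$$

If $u_t\le1$, then $d_t=1$ and $p_{t+1}\in\{u_t,\gamma\}$. The claim follows from $h(\gamma)=0\le h(u_t)$.

If $u_t>1$, then $d_t=u_t$ and $p_{t+1}=1$. Since $\psi(1)\le c+\theta(1-\gamma)=1-\gamma$,
$$(u_t^\theta-1)\psi(1)\le\theta(u_t-1)(1-\gamma)\le\theta(u_t-1-\gamma\ln u_t)=\psi(u_t)-\psi(1).$$
This proves (13).

Direct calculation gives
$$\psi(p_tx_t)=\psi(p_t)+\theta(p_t-\gamma)(x_t-1)+\theta\gamma\,(x_t-1-\ln x_t).$$
Since $|\ln x_t|\le\eta\le4$, we have $x_t-1-\ln x_t\le e^\eta-1-\eta\le4\eta^2$.

Let $\Psi_t:=\frac1N\sum_iM_t^\theta\psi(p_t)$. In the sum over experts, the middle terms cancel by (1) and (12). They also vanish when all weights in (12) are zero. Using (13) and $\psi\ge c$, we obtain
$$\Psi_{t+1}\le\Psi_t\Big(1+\frac{4\theta\gamma\eta^2}c\Big),\qquad\Psi_1=c.$$
Consequently $\frac1N\sum_iM_{T+1}^\theta\le\exp(4T\theta\gamma\eta^2/c)$. For any pool of size $m$, the inequality of the means gives
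$$\sum_{j\in\mathcal A}\ln M_{T+1}(j)\le\frac B\theta+\frac{4m\gamma}c\,\eta^2T.\tag{14}$$

**Proof of Theorem 8.** On a segment $[a,b]$ of expert $j$, use $u_t\le d_tp_{t+1}$ for $t<b$, together with $u_b\le d_b$ and $p_a\ge\gamma$. As in Lemma 2,
$$\sum_{t=a}^b\ln x_t(j)\le\sum_{t=a}^b\ln d_t+\ln\frac1\gamma.$$
All $d_t$ are at least one, and there are at most $k+1$ segments. By (11) and (14),
$$\eta R^{\rm lin}(\sigma)\le(k+1)\ln\frac1\gamma+(1+\delta)B+\Big(\frac18+\frac{4m\gamma}c\Big)\eta^2T.$$
Since $1-\theta\ge\delta/2$ and $1-\gamma\ge64/65$, we have $4m\gamma/c\le\delta/8$. Also $(k+1)\ln(1/\gamma)+B=E$. The right side is thus at most $(1+\delta)(E+\eta^2T/8)$. Inserting $\eta=\sqrt{8E/T}$ proves the theorem. ∎

**Proof of Theorem 9.** For $\delta=1$ and $m\ge2$ we have $E\le8G$, so Theorem 8 gives $4\sqrt{TG}$. For $\delta=1/\ln m$ and $m\to\infty$ we have $E=(1+o(1))G$. This proves both upper bounds.

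For the lower bounds, let $\mu(\tau,d)$ be the expectation of $\tau/2-\min_{i\le d}Z_i$, where the $Z_i$ are independent $\mathrm{Binomial}(\tau,\frac12)$ variables. I use two standard estimates; see [CL06, Section 3.7] and [OP15].

- There is an absolute constant $c_0>0$ with $\mu(\tau,d)\ge c_0\sqrt{\tau\ln d}$ whenever $d\ge2$ and $\tau\ge\ln d$.
- If $d\to\infty$ and $\tau/\ln d\to\infty$, then $\mu(\tau,d)=(1+o(1))\sqrt{(\tau/2)\ln d}$.

Note that $G=m\ln N+(k+1-m)\ln m$. Put $\tau_d:=\lfloor(T/G)\ln d\rfloor$. For $T\ge2G$ and $d\ge2$, we have $\tau_d\ge\frac12(T/G)\ln d\ge\ln d$.

Form $m$ blocks of length $\tau_N$, followed by $k+1-m$ blocks of length $\tau_m$. In these blocks let all losses be independent fair bits. In any remaining trials let all losses be zero.

In each of the first $m$ blocks, the comparator takes the best of all $N$ experts. Extend these winners to a pool of size $m$, without looking at later losses. In each later block, the comparator takes the best member of this pool. It keeps its last expert in the remaining trials, so it belongs to $\mathcal C$.

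Every learner has expected loss $\frac12$ per trial inside the blocks. Its expected regret is therefore
$$m\,\mu(\tau_N,N)+(k+1-m)\,\mu(\tau_m,m).$$
By the first estimate this is at least $c_0\sqrt{TG/2}$. By the second it is $(1+o(1))\sqrt{TG/2}$ in the stated limit. ∎

## E Proof of Proposition 10

Put $b=m-2$. Divide time into $J$ blocks, each made of $L$ slots of $b$ trials. Generate the blocks of $\sigma$ independently, as follows:

1. Choose one slot uniformly, and fill it with the experts $3,\dots,m$ in uniformly random order. Call these trials *visits*.
2. Fill all other trials of the block with a single *home* expert, chosen uniformly from $\{1,2\}$.

Each block contributes at most $b+2=m$ switches. Let $y_t$ be the unit vector at $\sigma_t$. Then the comparator has loss zero, and $v_t$ is the unit vector at $\sigma_t$. If the algorithm ever gives $\sigma_t$ weight zero, its regret is infinite, so assume that it does not.

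Fix $t$. Let $f$ be the sum of $c_{t,q}$ over $q=0$ and over all trials $q$ in earlier blocks.

**Visits.** Trial $t$ is a visit with probability $1/L$. In that case $\sigma_t$ has not yet occurred in the current block. A given trial of an earlier block carries the same expert with probability $1/(Lb)$, and $v_0(\sigma_t)=1/N\le1/(Lb)$. The conditional expectation of $w_t(\sigma_t)$ is therefore at most $f/(Lb)$. By Jensen's inequality, the conditional expected loss is at least $\ln(Lb/f)$.

**Home trials.** Trial $t$ is a home trial with probability at least $\frac12$. In that case $\sigma_t$ is uniform on $\{1,2\}$ and independent of earlier blocks. Each $v_q$ counted in $f$ thus gives it expected weight at most $\frac12$. Since $-\ln w\ge1-w$, the conditional expected loss is at least $f/2$.

**Putting the cases together.** The expected loss in trial $t$ is at least
$$\frac f4+\frac1L\ln\frac{Lb}f\ \ge\ \frac1L\ln\frac{eL^2b}4,$$
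because the left side is minimized at $f=4/L$. Summing over $t$, the expected regret is at least $Jb\ln(eL^2b/4)$.

Finally, $Jb=(1-2/m)k$ and $L\ge T/k$, and $eb/4\ge m/3$ for $m\ge4$. Some realization of $\sigma$ has regret at least the expected value. ∎

## F List of Notation

| Symbol | Explanation |
|---|---|
| $N$, $T$ | number of experts, number of trials |
| $k$, $m$ | number of switches, size of the pool |
| $\sigma$, $\mathcal A$, $\mathcal C$ | comparator, its pool, comparator class |
| $n_j$, $k_j$ | occurrences of expert $j$, switches to expert $j$ |
| $w_t$, $y_t$, $x_t$ | learner's weights, likelihoods, likelihoods relative to the learner |
| $R$, $R^{\rm lin}$ | regret under log-loss, regret under bounded loss |
| $F$, $B$, $G$ | known-pool bound, $m\ln(N/m)$, $(k+1)\ln m+B$ |
| $M_t$, $p_t$ | memory and activity of an agent |
| $s$, $\beta_t$, $\theta$ | stay probability, escape probability, exponent |
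| $\pi_g$, $\omega_i$ | prior weight of an agent, base weight of an expert |
| $\gamma$, $\eta$ | floor and learning rate for bounded losses |
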